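\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ftheorem}{Theorem}
\renewcommand{\theftheorem}{\Alph{ftheorem}}
\newtheorem{fcorollary}[ftheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fdefinition}[ftheorem]{Definition}
\theoremstyle{remark}
\newtheorem{fexample}[ftheorem]{Example}
\newcommand{\bl}{{\bm\lambda}}
\newcommand{\HH}{\mathbf H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\Rep}{\mathsf R}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
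\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\rk}{rank}

\title{Exotic weights and the asymptotic Hecke ring\\ of affine type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the two-sided cells of the affine Weyl group of type $\widetilde C_n$, and compute Lusztig's asymptotic ring, for all weight functions outside an explicit finite set of hyperplanes. The cells are labelled by triples of partitions. Up to signs of basis vectors, the based ring of a cell is a matrix ring over the representation ring of a product of symplectic groups. As a consequence, the three-parameter affine Hecke algebra is affine cellular over its integral ring of parameters.
\end{abstract}

\section*{Introduction}
Let $G=\mathop{Sp}(2n,\C)$, with Weyl group $W_0$ and weight lattice $X$. Then $W=W_0\ltimes X$ is the Coxeter group of type $\widetilde C_n$, with generators $s_0,\ldots,s_n$. A weight function on $W$ is a triple $L=(L_0,L_1,L_2)$ of positive integers, where $L(s_0)=L_0$, $L(s_n)=L_2$, and $L(s_i)=L_1$ for $0<i<n$. It determines a Hecke algebra $H$, a partition of $W$ into cells, a function $\mathbf a$ on $W$, and an asymptotic ring $J$ with basis $\{t_w\}_{w\in W}$ (see \cite{L3}).

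When the parameters are equal, these objects are governed by a nilpotent cone. Lusztig \cite{L1} matched the two-sided cells of an affine Weyl group with nilpotent orbits, and conjectured a description of $J$ by vector bundles equivariant for the reductive centralizers. Xi \cite{Xi} proved this in type $A$. Bezrukavnikov and Ostrik \cite{BO} proved a general version, in which component groups and central extensions intervene.

Kato \cite{K1,K2} replaced the adjoint representation of $G$ by $V_1\oplus V_2$, where $V_1$ is the vector representation and $V_2=\wedge^2V_1$. He showed that the resulting exotic nilpotent cone carries a Springer correspondence free of component groups, and that $V_1\oplus V_1\oplus V_2$ realizes the Hecke algebra of $W$ with three independent parameters. One may ask whether the cells and the ring $J$ become equally simple once the three parameters are unrelated. We prove that they do.

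\begin{fdefinition}
A triple $L$ of positive real numbers is \emph{generic} if none of $L_0$, $L_2$, $L_2+L_0$, $L_2-L_0$ equals $jL_1$ for an integer $j$ with $|j|\le3n$. A \emph{region} is a connected component of the set of generic triples. By the symmetry of the Coxeter graph we may assume $L_2>L_0$. We put $k:=2L_1$ and $k_\pm:=L_2\pm L_0$.

Let $\mathcal P$ be the set of triples of partitions $\bl=(\lambda^+,\lambda^-,\rho)$ of total size $n$. Let $\nu_\bl$ be the vector whose $n$ coordinates are
$$k_\pm+k\,c(b)\quad(b\in\lambda^\pm),\qquad L_1(\rho_i+1-2j)\quad(1\le j\le\rho_i),$$
where $c(b)$ is the content of the box $b$. Writing $x_+:=\max(x,0)$, we define a function of $p\in\mathbb R^n$ by
$$2a(p):=\sum_{i<j}\sum_\pm(k-|p_i\pm p_j|)_++\sum_i\sum_\pm(k_\pm-|p_i|)_+ .$$
We set $a_\bl:=a(\nu_\bl)$ and $F_\bl:=\prod_j\mathop{Sp}(2m_j)$, where $m_j$ is the multiplicity of $j$ in $\rho$. Finally, the pair $(\lambda^+,\lambda^-)$ labels a discrete series module $\delta$ of the Hecke algebra of rank $n_0=n-|\rho|$ (see \S\ref{temp}), and we set
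$$N_\bl:=\frac{2^{|\rho|}\,n!}{n_0!\,\prod_i\rho_i!}\,\dim\delta .$$
\end{fdefinition}

\begin{ftheorem}\label{fcell}
Let $L$ be a generic weight function. The two-sided cells of $W$ are in bijection with $\mathcal P$. The cell $\Gamma_\bl$ has $\mathbf a$-value $a_\bl$ and consists of $N_\bl$ left cells. It is finite if and only if $\rho=\emptyset$.
\end{ftheorem}

Let $J_\bl$ be the span of $\{t_w\}_{w\in\Gamma_\bl}$, and let $\Rep(F)$ denote the representation ring of a group $F$. Our main result is the following.

\begin{ftheorem}\label{fring}
Let $L$ be a generic weight function. We have $J=\bigoplus_\bl J_\bl$, and there are ring isomorphisms
$$J_\bl\cong\Mat_{N_\bl}(\Rep(F_\bl))$$
which send each $t_w$ to $\pm\chi E_{ij}$, where $\chi$ is an irreducible character and $E_{ij}$ is a matrix unit. The assignment $w\mapsto(i,\chi,j)$ is a bijection
$$W\stackrel{\sim}{\longrightarrow}\bigsqcup_{\bl\in\mathcal P}\{1,\ldots,N_\bl\}\times\mathrm{Irr}\,F_\bl\times\{1,\ldots,N_\bl\}.$$
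Inversion exchanges $i$ and $j$. The left cells are the fibers of $(\bl,j)$, and the right cells are the fibers of $(\bl,i)$.
\end{ftheorem}

\begin{fexample}[The cells for $n=2$]
If $L_0$ and $L_2-L_0$ both exceed $6L_1$, then the nine cells are as follows.
\begin{center}
\begin{tabular}{ccc|c|c|c}
$\lambda^+$&$\lambda^-$&$\rho$&$a_\bl$&$N_\bl$&$F_\bl$\\\hline
$(2)$&$\emptyset$&$\emptyset$&$0$&1&1\\
$(1^2)$&$\emptyset$&$\emptyset$&$L_1$&1&1\\
$(1)$&$(1)$&$\emptyset$&$L_0$&2&1\\
$\emptyset$&$(2)$&$\emptyset$&$2L_0-L_1$&1&1\\
$\emptyset$&$(1^2)$&$\emptyset$&$2L_0+2L_1$&1&1\\
$(1)$&$\emptyset$&$(1)$&$L_2$&4&$\mathop{Sp}(2)$\\
$\emptyset$&$(1)$&$(1)$&$L_0+L_2$&4&$\mathop{Sp}(2)$\\
$\emptyset$&$\emptyset$&$(2)$&$2L_2-L_1$&4&$\mathop{Sp}(2)$\\
$\emptyset$&$\emptyset$&$(1^2)$&$2L_2+2L_1$&8&$\mathop{Sp}(4)$\\\hline
\end{tabular}
\end{center}
\end{fexample}

By letting $L$ vary, we obtain a statement which applies to all parameters.

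\begin{ftheorem}\label{fcellular}
\begin{enumerate}
\item For generic $L$, the left, right and two-sided cells and the based ring $J$ depend only on the region of $L$.
\item The Hecke algebra of $W$ over $\mathbf A=\Z[v_0^{\pm1},v_1^{\pm1},v_2^{\pm1}]$ is affine cellular in the sense of Koenig and Xi \cite{KX}. Its layers are the modules $\Mat_{N_\bl}(\mathbf A\otimes\Rep(F_\bl))$ with products $(P,Q)\mapsto Pb_\bl Q$, for certain symmetric matrices $b_\bl$.
\end{enumerate}
\end{ftheorem}

The first part establishes, for these weights, the constancy on chambers predicted by Bonnaf\'e \cite{Bo}. The second part survives every specialization of $\mathbf A$, including equal parameters and roots of unity. By the general theory of \cite{KX}, it gives:

\begin{fcorollary}
Specialize $v_0,v_1,v_2$ to arbitrary nonzero elements of an algebraically closed field $\Bbbk$. The simple modules of the resulting Hecke algebra are in bijection with the pairs $(\bl,s)$, where $s$ is a semisimple class of $F_\bl(\Bbbk)$ such that $b_\bl(s)\ne0$. The module attached to $(\bl,s)$ has dimension $\rk b_\bl(s)$.
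\end{fcorollary}

In rank two, the cells were found by Guilhot \cite{Gu}, and affine cellularity is due to Guilhot and Miemietz \cite{GM}. In higher rank, Xie \cite{Xie} computed the ring of the lowest cell for unequal parameters; see also \cite{P} for the second lowest cell in type $\widetilde B_n$. The idea of reading cells, the function $\mathbf a$ and a trace on $J$ from the Plancherel formula is due to Guilhot and Parkinson \cite{GP1,GP2}, who carried it out in rank two. It builds on Geck's leading matrix coefficients \cite{Ge}, and was applied to type $\widetilde A_n$ in \cite{CGLP}. In those affine cases the cells are known beforehand, whereas here they have to be constructed. We assume neither positivity nor any of the conjectures P1--P15 of \cite{L3}.

The paper is arranged as follows. In \S1 we recall the Plancherel formula. In \S2 we enlarge $H$ to an algebra with one idempotent for each chamber of an arrangement defined by the weights of $V_1\oplus V_1\oplus V_2$. This algebra is a multiplicative variant of those of Webster \cite{We} and Liu \cite{Li}, written in the style of \cite{GKV}. In \S3 we build its standard modules from nearest points to the origin, as in the Kempf--Hesselink and Langlands classifications. The central step is \S4, which rests on three facts:
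\begin{itemize}
\item the Plancherel formula bounds the pole at $v=\infty$ of a Gram determinant of Kazhdan--Lusztig basis elements;
\item bar invariance gives the same bound at $v=0$;
\item the wall-crossing factors supply exactly as many zeros as these two bounds allow.
\end{itemize}
They force the ideals generated by our idempotents to be spanned by Kazhdan--Lusztig basis elements. In \S5 we compute $\mathbf a$. Theorems \ref{fcell} and \ref{fring} are proved in \S6, and Theorem \ref{fcellular} in \S7.

Two limitations should be noted. We do not determine the cells at non-generic weights. Also, the bijection of Theorem \ref{fring} is defined through the ring $J$, and we give no insertion algorithm for it.

\section{Preliminaries}
\subsection{Convention}
Put $A:=\C[v^{\pm1}]$ and $K:=\C(v)$. For $f\in K^\times$, let $\deg f$ be the order of its pole at $\infty$, let $\ord f$ be the order of its zero at $0$, and put $\wid f:=\deg f-\ord f$. The \emph{width} $\wid$ is additive. On $A\setminus\{0\}$ it is non-negative and vanishes only on units.

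A subscript $v$ denotes specialization at a real number $v>1$. Limits and the symbols $O$, $o$ refer to $v\to\infty$. The norm $\|\cdot\|$ of an operator is its Hilbert--Schmidt norm. Haar measures have total mass one.

\subsection{Notation and Terminology}
We fix a generic weight function $L$ with $L_2>L_0$. The $A$-algebra $H$ has a basis $\{T_w\}$ such that $T_xT_y=T_{xy}$ when lengths add, and $(T_s-v^{L(s)})(T_s+v^{-L(s)})=0$. Let $H_\Z$ be the $\Z[v^{\pm1}]$-span of this basis. The bar involution is $\C$-linear and sends $v$ to $v^{-1}$ and $T_w$ to $T_{w^{-1}}^{-1}$. Let $C_w$ be the bar-invariant element of $T_w+\sum_yv^{-1}\Z[v^{-1}]T_y$, and write $C_xC_y=\sum_zh_{x,y,z}C_z$.

The left (resp.\ right) preorder is generated by $z\le y$ (resp.\ $z\le x$) for $h_{x,y,z}\ne0$. The two-sided preorder is generated by both, and cells are the equivalence classes. Put $\mathbf a(z):=\max_{x,y}\deg h_{x,y,z}$. The coefficient of $t_z$ in the product $t_xt_y$ of $J$ is that of $v^{\mathbf a(z)}$ in $h_{x,y,z}$.

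Let $\tau$ be the trace with $\tau(T_w)=\delta_{w,1}$. Let $*$ be the conjugate-linear anti-involution with $v^*=v$ and $T_w^*=T_{w^{-1}}$. Then $C_w^*=C_{w^{-1}}$, and
\begin{equation}\label{orth}
\tau(T_x^*T_y)=\delta_{x,y},\qquad\tau(C_x^*C_y)=\delta_{x,y}+O(v^{-1}).
\end{equation}

We identify $X$ with $\Z^n\subset\mathbb R^n$. Let $R=\{\pm\epsilon_i\pm\epsilon_j,\pm2\epsilon_i\}$ be the roots of $G$, and let $\Psi$ be the multiset of nonzero weights of $V_1\oplus V_1\oplus V_2$. For $\beta\in\Psi$, put $q_\beta:=v^{k_+}$, $-v^{k_-}$, $v^k$ according to the summand, and $k_\beta:=\deg q_\beta>0$. Each root is the sum of the members of $\Psi$ on its ray. In $\cR:=A[X]$ and its fraction field, we put
$$\ell_\beta:=1-q_\beta^{-1}e^\beta,\qquad
c_\alpha:=\frac{\prod_{\beta\in\mathbb R_{>0}\alpha}\ell_\beta}{1-e^\alpha},\qquad
\mathsf m:=v^{-2L(w_0)}\frac{\prod_{\alpha\in R}(1-e^\alpha)}{\prod_{\beta\in\Psi}\ell_\beta},$$
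where $w_0=-1$ is the longest element of $W_0$. Since $2L(w_0)=\sum_{\beta>0}k_\beta$, we have
\begin{equation}\label{trop}
2a(p)=2L(w_0)+\sum_{\beta\in\Psi}(\pr\beta p-k_\beta)_+-\sum_{\alpha\in R}\pr\alpha p_+ .
\end{equation}

We embed $\cR$ in $H$ by $e^{-\kappa}:=T_\kappa$ for dominant $\kappa\in X$. The center of $H$ is $\cR^{W_0}$. We regard $\cR_v$ as functions on $\mathrm{Hom}(X,\C^\times)$, and write $|\mathbf t|=v^\mu$ if $|e^\kappa(\mathbf t)|=v^{\pr\kappa\mu}$ for all $\kappa$. A finite-dimensional $H_v$-module is \emph{tempered} if each of its $\cR_v$-weights has $\pr\kappa\mu\ge0$ for all dominant $\kappa$.

\subsection{Tempered modules}\label{temp}
Fix $\bl\in\mathcal P$. The compact maximal torus $U$ of $F=F_\bl$ has one coordinate $u_i$ for each part of $\rho$. Let $W_F$ be the Weyl group and $\Delta$ the Weyl denominator of $F$. We put $d\omega:=|W_F|^{-1}|\Delta|^2du$. The ring $\Rep(F)=\Z[u_i^{\pm1}]^{W_F}$ is a polynomial ring, its elements are real on $U$, and the irreducible characters are orthonormal for $d\omega$.

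Let $\mathbf t_\bl(u)$ be the point with coordinates
$$v^{k_++kc(b)}\ (b\in\lambda^+),\qquad-v^{k_-+kc(b)}\ (b\in\lambda^-),\qquad u_iv^{L_1(\rho_i+1-2j)}.$$
Thus $|\mathbf t_\bl(u)|=v^{\nu_\bl}$. By genericity, coordinates of different kinds cannot have exponents that agree up to sign, and the signs of the exponents of the first two kinds can be recovered. Hence $W_0\nu_\bl$ determines $\bl$. Treating the longest parts of $\rho$ first, we also see that $W_0\mathbf t_\bl(u)$ determines $W_Fu$. Let $\mathsf m_\bl(u)$ be the value of $\mathsf m$ at $\mathbf t_\bl(u)$, with all identically vanishing factors omitted.

\begin{theorem}[\cite{O2,DO1,DO2,OS,CKK,CO}]\label{planch}
Let $v>1$.
\begin{enumerate}
\item If $\rho=\emptyset$, then $H_v$ has a unique discrete series module $\delta$ with central character $W_0\mathbf t_\bl$. The trace of $T_w$ on $\delta$ is given by a Laurent polynomial in $v^{L_0},v^{L_1},v^{L_2}$ which depends only on $w$, $\bl$ and the region of $L$.
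\item In general, let $\pi_{\bl,u}$ be induced from the tensor product of the module $\delta$ attached to $(\lambda^+,\lambda^-)$ with the Steinberg modules of type $GL(\rho_i)$ twisted by $u_i$. It is unitary, tempered and irreducible, of dimension $N_\bl$ and with central character $W_0\mathbf t_\bl(u)$. Its class depends only on $W_Fu$. Every irreducible tempered module is of this form.
\item We have $\tau=\sum_\bl\tau_\bl$, where
$$\tau_\bl(h):=\frac1{|W_F|}\int_U\tr\pi_{\bl,u}(h)\,|\mathsf m_\bl(u)|\,du .$$
\end{enumerate}
\end{theorem}

Let us indicate the sources. The classification in 1) is in \cite{OS}; see also \cite{CK}. The characters are rational in the parameters by \cite{CO}, and they are Laurent polynomials because $H$ is finite over its center. Part 2) is in \cite{O2,DO1}, apart from irreducibility. The latter is the Knapp--Stein theorem of \cite{DO2}: stabilizers in $W_F$ are generated by reflections, and $\mathsf m_\bl$ vanishes on their mirrors by Lemma \ref{est} 1) below. Part 3) is \cite[Theorem 4.43]{O2}, combined with the fact that the rational constant in the formal degree of $\delta$ is $\pm1$ \cite{CKK,CO}.

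The Hilbert space of $\pi_{\bl,u}$ is an orthogonal sum of copies of $\delta$, independent of $u$. By the definition of induction, each $h\in H_\Z$ acts as a finite sum
\begin{equation}\label{ind}
\pi_{\bl,u}(h)=\sum_\kappa u^\kappa\,\delta(h_\kappa),
\end{equation}
where the $h_\kappa$ are matrices over the algebra $H_\Z$ of rank $n_0$.

\begin{lemma}\label{est}
The following estimates hold uniformly in $u$.
\begin{enumerate}
\item $|\mathsf m_\bl(u)|=v^{-2a_\bl}|\Delta(u)|^2(1+O(v^{-1}))$.
\item For fixed $h\in H$, we have $\|\pi_{\bl,u}(h)\|^2=O(v^{2a_\bl}\tau_\bl(h^*h))$.
\item For $\nu\in X$, put $Y_\nu:=v^{-\pr\nu\nu}\sum_{\kappa\in W_0\nu}e^\kappa\in H_\Z$. Assume $|\nu_\bl|\le|\nu|$. The scalar $\pi_{\bl,u}(Y_\nu)$ has absolute value $1+O(v^{-1})$ if $\nu_\bl\in W_0\nu$, and $O(v^{-1})$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{trop}), the factors of $\mathsf m_\bl$ which involve $v$ contribute $v^{-2a_\bl}(1+O(v^{-1}))$. By genericity, the other factors involve only coordinates attached to $\rho$. A single part $\rho_i=r$ contributes $|1-u_i^2|$ to the power $2\lceil r/2\rceil-2\lfloor(r-1)/2\rfloor=2$. Two parts $\rho_i=r\le\rho_j$ of the same parity contribute $|1-u_iu_j||1-u_i/u_j|$ to the power $2r-2(r-1)=2$ if they are equal, and $2r-2r=0$ if not. Parts of different parity contribute nothing. This proves 1).

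The functions $u\mapsto\tr\pi_{\bl,u}(h^*h)$ are non-negative and lie in a finite-dimensional space independent of $v$. On this space the supremum norm and the $L^1(d\omega)$-norm are equivalent, which gives 2). Part 3) is the Cauchy--Schwarz inequality.
\end{proof}

\section{The algebra of chambers}
We call $\pr\alpha p=0$ ($\alpha\in R$) a \emph{root wall} of $\mathbb R^n$, and $\pr\beta p=k_\beta$ ($\beta\in\Psi$) a \emph{weight wall}. Let $\cC$ be the set of chambers of this arrangement. Let $\infty\in\cC$ be the chamber of deeply dominant points. For $\xi,\xi'\in\cC$, put
$$r(\xi',\xi):=\prod_{\pr\beta\xi<k_\beta<\pr\beta{\xi'}}\ell_\beta,\qquad
r_0(\xi',\xi):=\prod_{\pr\alpha\xi<0<\pr\alpha{\xi'}}(1-e^\alpha).$$
Let $d(\xi',\xi)$ be the number of root walls between $\xi$ and $\xi'$.

Let $\mathcal D\subset\mathrm{Frac}(\cR)\rtimes W_0$ be generated by $\cR$ and the Demazure operators $\partial_\alpha=(1-e^\alpha)^{-1}(1-s_\alpha)$. It contains $W_0$. We write its elements as $\psi=\sum_w\psi_ww$, and we use two standard facts (see \cite{KK,GKV}):
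\begin{itemize}
\item[(D1)] $\psi_w\prod_{\alpha>0}(1-e^\alpha)\in\cR$ for every $w$.
\item[(D2)] If $w$ maximizes $d(\xi',w\xi)$ subject to $\psi_w\ne0$, then $\psi_w\,r_0(\xi',w\xi)\in\cR$.
\end{itemize}
The second expresses that products of Demazure operators along reduced words give an $\cR$-basis of $\mathcal D$.

Let $\HH(\xi',\xi)$ be the set of $\psi\in\mathcal D$ such that $r(\xi',w\xi)$ divides the numerator of $\psi_w$ for each $w$. Since $r$ is $W_0$-equivariant and $r(\xi'',\xi)$ divides $r(\xi'',\xi')r(\xi',\xi)$, the sum
$$\HH:=\bigoplus_{\xi,\xi'\in\cC}\HH(\xi',\xi)$$
is an algebra, with idempotents $1_\xi$. We have $w\in\HH(w\xi,\xi)$ and $r(\xi',\xi)\in\HH(\xi',\xi)$.

For adjacent chambers, put $\psi(\xi',\xi):=r(\xi',\xi)$ if their common wall is a weight wall. If it is the wall of a root $\alpha$ positive on $\xi'$, put $\psi(\xi',\xi):=\partial_\alpha$. In general, let $\psi(\xi',\xi)\in\HH(\xi',\xi)$ be the product of these elements along a minimal gallery.

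\begin{lemma}\label{basis}
For any choice of minimal galleries, $\{\psi(\xi',w\xi)w\}_{w\in W_0}$ is a basis of $\HH(\xi',\xi)$ as a left or right $\cR$-module. Moreover, $H\cong\HH(\infty,\infty)$.
\end{lemma}

\begin{proof}
Expand the product $\psi(\xi',\xi)$. The term which uses no reflection is $r(\xi',\xi)/r_0(\xi',\xi)$. If a term uses some reflections, with product $w$, then folding the gallery at the corresponding walls shows
\begin{equation}\label{fold}
d(\xi',w\xi)<d(\xi',\xi).
\end{equation}
Thus our elements are triangular, with leading coefficients $r(\xi',w\xi)/r_0(\xi',w\xi)$. The polynomials $r$ and $r_0$ are coprime. By (D2), we can therefore remove the leading terms of any element of $\HH(\xi',\xi)$ one by one.

The assignment $T_s\mapsto v^{L(s)}c_\alpha(1-s)-v^{-L(s)}$, for simple $s=s_\alpha\in W_0$, extends the identity of $\cR$ to an embedding of $H$ in $\mathrm{Frac}(\cR)\rtimes W_0$ (\cite{L2}). Its image lies in $\HH(\infty,\infty)$. For $w\in W_0$, the leading coefficient of $T_w$ is a unit times $r(\infty,w\infty)/r_0(\infty,w\infty)$. So the image is all of $\HH(\infty,\infty)$.
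\end{proof}

In particular, $\HH$ is finite over the central subalgebra $\cR^{W_0}$, and its simple modules are finite-dimensional over $\C$. For an $\HH$-module $E$, put $E(\xi):=1_\xi E$. The \emph{support} of $E$ is the union of the closures of the chambers with $E(\xi)\ne0$. It is $W_0$-stable.

\begin{lemma}\label{morita}
Let $v>1$.
\begin{enumerate}
\item We have $\HH_v1_\infty\HH_v=\HH_v$. Hence each $H_v$-module extends canonically to $\HH_v$.
\item Let $\mathbf t$ be a weight of $\pi_{\bl,u}(\xi)$ and let $|\mathbf t|=v^\mu$. Then $\pr\mu{p-\mu}\ge0$ for all $p\in\overline\xi$. The points of the support of $\pi_{\bl,u}$ nearest to the origin are those of $W_0\nu_\bl$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a finite-dimensional $\HH_v$-module, let $\mathbf t$ be a weight of $E(\xi)$, and let $|\mathbf t|=v^\mu$. Take $p\in\xi$ with $p-\mu$ regular, and let $\xi'$ be any chamber meeting the ray $\mu+\mathbb R_{>0}(p-\mu)$. A wall with $\ell_\beta(\mathbf t)=0$ contains $\mu$, so it does not separate $\xi$ from $\xi'$. Hence $r(\xi,\xi')r(\xi',\xi)$ does not vanish at $\mathbf t$, and $\mathbf t$ is a weight of $E(\xi')$.

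The ray ends in some chamber $w\infty$, so $w^{-1}\mathbf t$ is a weight of $E(\infty)$. Thus $1_\infty$ kills no simple module, which proves 1). If $E(\infty)$ is tempered, then $\pr\mu{p-\mu}\ge0$, because $w^{-1}(p-\mu)$ is dominant. This gives $|p|^2\ge|\mu|^2+|p-\mu|^2$. The beginning of the ray shows that $\mu$ belongs to the support.
\end{proof}

\begin{proposition}\label{mass}
The dimension of $\pi_{\bl,u}(\xi)$ is independent of $u$. If it is nonzero for all $v>1$, then $a(p)\le a_\bl$ for every $p\in\overline\xi$.
\end{proposition}

\begin{proof}
For $\psi\in\HH_v(\xi,\xi)$ and $p\in\xi$, put
$$\tau^\xi(\psi):=\int_{|\mathbf t|=v^p}\psi_1(\mathbf t)\,\mathsf m(\mathbf t)\,d\mathbf t .$$
Opdam's trace formula \cite{O1} states that $\tau^\infty=\tau$. (The functional $h\mapsto h_1(\mathbf t)$ is his normalized Eisenstein functional.)

Let $\psi\in\HH_v(\xi',\xi)$ and $\psi'\in\HH_v(\xi,\xi')$. We have $(\psi\psi')_1=\sum_w\psi_w\cdot w(\psi'_{w^{-1}})$. Multiply the $w$-th term by $\mathsf m$. By (D1), the result has no pole along $e^\alpha=1$. By the definition of $\HH$, it has no pole along $\ell_\beta=0$ if the wall of $\beta$ separates $\xi'$ from $w\xi$. So we may move the contour from $\xi'$ to $w\xi$ and then apply $w^{-1}$. This proves $\tau^{\xi'}(\psi\psi')=\tau^\xi(\psi'\psi)$.

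By Lemma \ref{morita}, we can write $1_\xi=\sum_i\psi'_i\psi_i$ with $\psi_i\in\HH_v(\infty,\xi)$ and $\psi_i'\in\HH_v(\xi,\infty)$. Put $h:=\sum_i\psi_i\psi'_i\in H_v$. Then $\dim\pi_{\bl,u}(\xi)=\tr\pi_{\bl,u}(h)$ is continuous in $u$, hence constant. All $\tau_{\bl'}(h)$ are non-negative. Under our assumption, Lemma \ref{est} 1) and (\ref{trop}) therefore give
$$v^{-2a_\bl}(1+o(1))\le\tau_\bl(h)\le\tau(h)=\tau^\xi(1)=O(v^{-2a(p)}).\qedhere$$
\end{proof}

\section{Standard modules}
Multiplying $L$ by a positive integer does not affect our theorems. So we assume that the point of each $\overline\xi$ nearest to the origin lies in $X$.

Fix $\nu\in X$, with stabilizer $W_\nu\subset W_0$. Put $\cC_\nu:=\{\eta\in\cC;\ \nu\in\overline\eta\}$ and $\zeta^\kappa:=v^{-\pr\kappa\nu}e^\kappa$. Let $\cB_\nu\subset\bigoplus_{\eta,\eta'\in\cC_\nu}\HH(\eta',\eta)$ be the $\C$-algebra of elements supported on $W_\nu$ whose coefficients are functions of the $\zeta^\kappa$ alone. For a wall through $\nu$, we have $\ell_\beta=1\mp\zeta^\beta$ or $e^\alpha=\zeta^\alpha$. Hence the proof of Lemma \ref{basis} shows that $\cB_\nu$ is free over $\C[\zeta^\kappa]$, with basis $\psi(\eta',w\eta)w$ ($w\in W_\nu$).

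We call $\eta\in\cC_\nu$ \emph{stable} if $\nu$ is the point of $\overline\eta$ nearest to the origin. Let $\cA_\nu$ be the quotient of $\cB_\nu$ by the idempotents of the unstable chambers. All $\cA_\nu$-modules below are finite-dimensional. We call such a module \emph{unitary} if the eigenvalues of all $\zeta^\kappa$ have absolute value one.

Let $\xi\in\cC$, and let $w$ run over representatives of $W_0/W_\nu$. Let $\eta_w\in\cC_\nu$ be the chamber on the same side as $w^{-1}\xi$ of every wall through $\nu$. We put
$$f_w:=\psi(\xi,w\eta_w)w,\qquad g_w:=w^{-1}\psi(w\eta_w,\xi).$$
Any chamber of $\cC_{w\nu}$ is joined to $\xi$ by a minimal gallery through $w\eta_w$. So Lemma \ref{basis} gives
\begin{equation}\label{dec}
\bigoplus_{\eta\in\cC_\nu}\HH(\xi,\eta)\cong\bigoplus_wf_w\,(A\otimes1_{\eta_w}\cB_\nu),\qquad
\bigoplus_{\eta\in\cC_\nu}\HH(\eta,\xi)\cong\bigoplus_w(A\otimes\cB_\nu1_{\eta_w})\,g_w .
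\end{equation}
For an $\cA_\nu$-module $M$, we define the \emph{standard module}
$$S_M:=\Big(\bigoplus_{\eta\in\cC_\nu}\HH1_\eta\Big)\otimes_{\cB_\nu}M,\quad\text{so that}\quad S_M(\xi)\cong\bigoplus_wA\otimes M(\eta_w).$$
If $M(\eta_w)\ne0$, then $\eta_w$ is stable, and hence
\begin{equation}\label{cone}
\pr\nu{w^{-1}p-\nu}\ge0\qquad(p\in\overline\xi).
\end{equation}
For $\xi\in\cC_\nu$ we may take $p=\nu$, which forces $w\in W_\nu$. Thus $S_M(\eta)=A\otimes M(\eta)$ for $\eta\in\cC_\nu$.

\begin{lemma}\label{quot}
Let $E$ be a simple $\HH$-module, and let $\nu$ be a point of its support nearest to the origin. Then $\bigoplus_{\eta\in\cC_\nu}E(\eta)$ is a nonzero $\cA_\nu$-module. For any simple submodule $M$ of it, $E$ is a quotient of $S_M$.
\end{lemma}

\begin{proof}
Unstable chambers contain points nearer to the origin than $\nu$, so $E$ vanishes on them. The rest is adjunction.
\end{proof}

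From now on, $\eta_w$, $f_w$ and $g_w$ refer to $\xi=\infty$. Since all walls are parallel to root walls, each chamber of $\cC_\nu$ is $W_\nu$-conjugate to some $\eta_w$. We define
$$B_M:S_M(\infty)\longrightarrow\bigoplus_wA\otimes M(\eta_w)\cong S_M(\infty),\qquad s\mapsto(g_ws)_w .$$
For a matrix $P=(P_{w,w'})$ with entries $P_{w,w'}\in A\otimes1_{\eta_w}\cB_\nu1_{\eta_{w'}}$, let $P_M$ be its action on $\bigoplus_wA\otimes M(\eta_w)$. Then
\begin{equation}\label{act}
\sum_{w,w'}f_wP_{w,w'}g_{w'}\in H\quad\text{acts on $S_M(\infty)$ as }P_MB_M .
\end{equation}

\begin{proposition}\label{det}
The determinant of $B_M$ is a product of factors $(1-cv^j)^{\pm1}$ with $c\in\C^\times$ and $j\ne0$, where $|c|=1$ if $M$ is unitary. We have
$$\wid\det B_M=2a(\nu)\rk S_M(\infty).$$
Each weight of $K\otimes S_M(\infty)$ has the form $e^\kappa\mapsto s(\kappa)v^{\pr\kappa\mu}$, where $\mu\in W_0\nu$ pairs non-negatively with dominant vectors, and $s$ is conjugate to a $\zeta$-weight of $M$.
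\end{proposition}

\begin{proof}
We work over $K$. The action of the center shows that all weights of $S_M$ have the stated form for some $\mu\in W_0\nu$, which we call the slope. Let $S^\mu\subset S_M(\infty)$ be the sum of the generalized weight spaces of slope $\mu$. Put $d(w):=d(\infty,w\eta_w)$. This is the number of root walls strictly separating $w\nu$ from $\infty$.

Crossing a weight wall preserves slopes. The operator $\partial_\alpha$ commutes with $\cR^{s_\alpha}$, so it sends slope $\mu$ to slopes $\mu$ and $s_\alpha\mu$. If $\pr\alpha\mu\ne0$, then its slope-preserving component is $(1-e^\alpha)^{-1}$. The galleries defining $f_w$ and $g_w$ cross no wall through $w\nu$. By (\ref{fold}), we obtain:
\begin{itemize}
\item $f_w$ maps $M(\eta_w)$ into $S^{w\nu}\oplus\bigoplus_{d(w')<d(w)}S^{w'\nu}$;
\item $g_w$ kills $S^{w'\nu}$ unless $w'=w$ or $d(w')<d(w)$;
\item the composite $M(\eta_w)\to S^{w\nu}\to M(\eta_w)$ is the multiplication by
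$$w^{-1}\left(\frac{r(w\eta_w,\infty)\,r(\infty,w\eta_w)}{r_0(w\eta_w,\infty)\,r_0(\infty,w\eta_w)}\right).$$
\end{itemize}
Each factor in the last expression has eigenvalues $1-cv^j$ with $j\ne0$. So the maps $M(\eta_w)\to S^{w\nu}$ are injective, and they are bijective by a count of dimensions. Now (\ref{cone}) gives the assertion on slopes. Moreover, $B_M$ is a product of two block triangular matrices, so $\det B_M$ is the product of the determinants of the composites.

Put $x_\beta:=\pr\beta{w\nu}$. Since each root is the sum of the weights on its ray, an eigenvalue of the $w$-th composite has width
$$\sum_{\beta>0}\big((k_\beta-x_\beta)_++(-x_\beta-k_\beta)_+-2(-x_\beta)_+\big)=\sum_{\beta>0}(k_\beta-|x_\beta|)_+=2a(\nu).\qedhere$$
\end{proof}

\begin{corollary}\label{match}
The algebra $\cA_\nu$ has no unitary simple module unless $\nu$ is conjugate to some $\nu_\bl$. Let $\nu=\nu_\bl$. For each $u\in U$, there is a unitary simple module $M_u$ such that $S_{M_u}(\infty)_v\cong\pi_{\bl,u}$ for all $v>1$. Every unitary simple module has this property for some $u$.
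\end{corollary}

\begin{proof}
Let $M$ be unitary and simple. By Burnside's theorem, $P_M$ in (\ref{act}) ranges over all matrices. By Proposition \ref{det}, $B_M$ is invertible at each $v>1$. So $S_M(\infty)_v$ is irreducible, and it is tempered by the same proposition. Its central character has absolute value $v^\nu$ and unitary part independent of $v$. By Theorem \ref{planch}, it is $\pi_{\bl,u}$, with $(\bl,W_Fu)$ independent of $v$.

Conversely, apply Lemma \ref{quot} to $\pi_{\bl,u}$ and $\nu=\nu_\bl$. The module $M$ is unitary, since Lemma \ref{morita} 2) with $p=\nu$ forces $\mu=\nu$.
\end{proof}

\begin{proposition}\label{dense}
An element of $\cA_\nu$ which kills every unitary simple module is zero.
\end{proposition}

\begin{proof}
We may assume that the element is represented by $P\in1_{\eta_w}\cB_\nu1_{\eta_{w'}}$. Put $h:=f_wPg_{w'}\in H$. By Lemma \ref{morita} 2) and Corollary \ref{match}, we have $\pi_{\bl,u}(h)=0$ unless $|\nu_\bl|<|\nu|$. Hence Lemma \ref{est} 3) gives
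$$\tau\big((Y_\nu^jh)^*Y_\nu^jh\big)=O(v^{-2j})\,\tau(h^*h).$$
By (\ref{orth}), the coefficients of $Y_\nu^jh$ in the basis $\{T_x\}$ have degree at most $c-j$, with $c$ independent of $j$.

Let $M$ be any $\cA_\nu$-module. Call a set of operators on $K\otimes S_M(\infty)$ bounded if the degrees of their matrix entries are bounded above. By the Cayley--Hamilton theorem, an operator whose eigenvalues have degree $\le0$ has bounded powers. By Proposition \ref{det}, this applies to $Y_\nu^{-1}$, and to $T_\kappa=e^{-\kappa}$ for each fundamental weight $\kappa$. Every $T_x$ is obtained from some $T_\kappa$ with $\kappa$ dominant by multiplying with at most $2\ell(w_0)$ factors $T_s^{\pm1}$. So $\{T_x\}_{x\in W}$ is bounded.

It follows that $h=Y_\nu^{-j}(Y_\nu^jh)$ acts by a matrix of arbitrarily negative degree, that is, by zero. Since $\det B_M\ne0$, (\ref{act}) gives $P_M=0$. The algebra $\cA_\nu$ is finite over a finitely generated center, so its finite-dimensional modules separate its elements.
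\end{proof}

\section{Ideals spanned by Kazhdan--Lusztig elements}
In view of Corollary \ref{match}, we also write $\pi_{\bl,u}$ for the representation $H\to\Mat_{N_\bl}(A)$ on $S_{M_u}(\infty)$. Let $\Omega_\bl$ be the support of $S_{M_u}$. It is independent of $u$ by Proposition \ref{mass}. By Proposition \ref{dense}, it contains the support of $S_M$ for every $\cA_{\nu_\bl}$-module $M$.

Let $\preceq$ be the transitive relation generated by $\bl'\preceq\bl$ for $\nu_\bl\in\Omega_{\bl'}$. Lemma \ref{morita} and Proposition \ref{mass} show that, for $\bl'\ne\bl$,
\begin{equation}\label{mono}
\bl'\preceq\bl\quad\Longrightarrow\quad|\nu_{\bl'}|<|\nu_\bl|\ \text{ and }\ a_{\bl'}\ge a_\bl .
\end{equation}
So $\preceq$ is a partial order. For a lower set $\Sigma\subset\mathcal P$, let $\mathbf I_\Sigma\subset\HH$ be the ideal generated by the $1_\eta$ with $\eta\in\cC_{\nu_\bl}$ and $\bl\in\Sigma$. Put $I_\Sigma:=1_\infty\mathbf I_\Sigma1_\infty\subset H$. By construction, $\pi_{\bl,u}(I_\Sigma)=0$ for $\bl\notin\Sigma$.

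\begin{lemma}\label{layer}
We have $I_{\mathcal P}=H$. If $\bl$ is maximal in $\Sigma$, then
$$\pi_{\bl,u}(I_\Sigma)=\Mat_{N_\bl}(A)\,B_{M_u},\qquad
I_{\Sigma\setminus\bl}=\{h\in I_\Sigma;\ \pi_{\bl,u}(h)=0\text{ for all }u\}.$$
\end{lemma}

\begin{proof}
We first claim that $1_\xi\notin\mathbf I_\Sigma$ implies $\xi\subset\Omega_{\bl'}$ for some $\bl'\notin\Sigma$. Indeed, $\HH/\mathbf I_\Sigma$ then has a simple module $E$ with $E(\xi)\ne0$. Take $\nu$ and $M$ as in Lemma \ref{quot}. By Corollary \ref{match} and Proposition \ref{dense}, we may assume $\nu=\nu_{\bl'}$ for some $\bl'$. Then $\xi\subset\Omega_{\bl'}$, and $\bl'\notin\Sigma$ because $E$ is nonzero on $\cC_\nu$. In particular, $I_{\mathcal P}=H$.

Let $\eta\in\cC_{\nu_\bl}$ be unstable. If $\eta\subset\Omega_{\bl'}$, then $\bl'\preceq\bl$ and $\bl'\ne\bl$. So the claim gives $1_\eta\in\mathbf I_{\Sigma\setminus\bl}$. Hence $\mathbf I_{\Sigma\setminus\bl}$ contains the kernel of $\cB_{\nu_\bl}\to\cA_{\nu_\bl}$.

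By (\ref{dec}), each $h\in I_\Sigma$ is congruent modulo $I_{\Sigma\setminus\bl}$ to an element of the form (\ref{act}). Burnside's theorem gives the first formula. If all $\pi_{\bl,u}(h)$ vanish, then all $P_{M_u}$ vanish. By Proposition \ref{dense}, the entries of $P$ are then zero in $A\otimes\cA_{\nu_\bl}$, so $h\in I_{\Sigma\setminus\bl}$.
\end{proof}

\begin{proposition}\label{key}
Assume that $I_\Sigma$ is spanned by $\{C_x\}_{x\in W'}$ for a subset $W'\subset W$. Let $\bl$ be maximal in $\Sigma$, and let $u\in U$. Put $\pi=\pi_{\bl,u}$, $a=a_\bl$ and $N=N_\bl$.
\begin{enumerate}
\item If $x\in W'$ and $\tau_\bl(C_x^*C_x)\to0$, then $\pi(C_x)=0$.
\item The matrix $\big(\lim v^{-2a}\tr\pi(C_xC_y)\big)_{x,y\in W'}$ has rank $N^2$.
\item After a change of basis, there is $b\in GL_N(K)$ such that the matrices $\sigma_u(x):=\pi(C_x)b^{-1}$ $(x\in W')$ are constant and span $\Mat_N(\C)$.
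\end{enumerate}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{window}
\deg\tr\pi(C_{x_1}\cdots C_{x_j})\le ja,\qquad\ord\tr\pi(C_{x_1}\cdots C_{x_j})\ge-ja .
\end{equation}
The first bound follows from Lemma \ref{est} 2) and (\ref{orth}). For the second, consider the representation $h\mapsto\overline{\pi(\bar h)}$, where the outer bar inverts $v$. The elements $\overline{e^\kappa}$ are simultaneously conjugate to $e^{-\kappa}$ by $T_{w_0}^{\pm1}$. So a weight $sv^\mu$ of $\pi$ turns into the weight $s^{-1}v^\mu$. At each $v>1$, the composition factors of the new representation are therefore among the $\pi_{\bl,u'}$, and the first bound applies to it. As the $C_x$ are bar-invariant, this is the second bound for $\pi$.

By Lemma \ref{layer}, we have $\pi(C_x)=P_xB$ for $x\in W'$, where $B=B_{M_u}$ and the $P_x$ span $\Mat_N(A)$. Choose any $x_1,\ldots,x_{N^2}\in W'$ such that the $P_{x_i}$ are linearly independent. Let $D\in A$ be their determinant in the standard basis of $\Mat_N(A)$. Then
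$$\det\big(\tr\pi(C_{x_i}C_{x_j})\big)_{i,j}=\pm D^2(\det B)^{2N}.$$
By (\ref{window}), the left side has degree $\le2aN^2$ and order $\ge-2aN^2$. By Proposition \ref{det}, the right side has width $2\wid D+4aN^2$. Hence $D$ is a unit of $A$, and both bounds are attained. This proves 2).

Any $x\in W'$ with $\pi(C_x)\ne0$ can be taken as $x_1$. Then some $\tr\pi(C_xC_{x_j})$ has degree exactly $2a$. By Lemma \ref{est} 2), this is impossible if $\tau_\bl(C_x^*C_x)\to0$. This proves 1).

Let $\mathcal O_\infty\subset K$ be the local ring at $\infty$. The $\mathcal O_\infty$-span of the $v^{-a}\pi(C_{x_i})$ is self-dual for the trace form. By (\ref{window}) with $j=1,2,3$, it contains $1$, contains every $v^{-a}\pi(C_x)$, and is closed under multiplication. An order lies in $\End(\Lambda_\infty)$ for some lattice $\Lambda_\infty\subset K^N$, and a self-dual order must equal it. In the same way, the $v^a\pi(C_{x_i})$ form a basis of $\End(\Lambda_0)$ for a lattice $\Lambda_0$ over the local ring at $0$.

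Define vector bundles $\mathcal E$ and $\mathcal E'$ on $\mathbb P^1$ by the following lattices over $\mathbb G_m$, at $0$, and at $\infty$:
$$\mathcal E:\ (A^N,\ \Lambda_0,\ \Lambda_\infty),\qquad\mathcal E':\ (B^{-1}A^N,\ v^a\Lambda_0,\ v^{-a}\Lambda_\infty).$$
The $\pi(C_x)$ with $x\in W'$ are global sections of $\mathcal Hom(\mathcal E',\mathcal E)$, and the $\pi(C_{x_i})$ trivialize this bundle. By Grothendieck's splitting theorem, $\mathcal E\cong\mathcal E'\cong\mathcal O(j)^{\oplus N}$ for some $j$. Under these isomorphisms, global sections are constant matrices. This proves 3).
\end{proof}

\begin{theorem}\label{ideals}
The sets $\Gamma_\bl:=\{x\in W;\ \tau_\bl(C_x^*C_x)\to1\}$ form a partition of $W$. For each lower set $\Sigma$, the ideal $I_\Sigma$ is spanned by the $C_x$ with $x\in\bigcup_{\bl\in\Sigma}\Gamma_\bl$.
\end{theorem}

\begin{proof}
By (\ref{orth}) and the positivity of the $\tau_\bl$, the sets $\Gamma_\bl$ are disjoint. Together with the Cauchy--Schwarz inequality, the same facts give
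\begin{equation}\label{asorth}
\tau_\bl(C_x^*C_y)\to\delta_{x,y},\qquad\tau_{\bl'}(C_x^*C_y)\to0\qquad(x\in\Gamma_\bl,\ y\in W,\ \bl'\ne\bl).
\end{equation}

In the setting of Proposition \ref{key}, suppose that $\tau_\bl(C_x^*C_x)$ tends to $0$ or $1$ for each $x\in W'$. By Proposition \ref{key} 1) and Lemma \ref{layer}, we have $C_x\in I_{\Sigma\setminus\bl}$ for $x\in W'\setminus\Gamma_\bl$. By (\ref{asorth}), no nonzero combination of the remaining $C_x$ lies in $I_{\Sigma\setminus\bl}$. So $I_{\Sigma\setminus\bl}$ is spanned by $\{C_x\}_{x\in W'\setminus\Gamma_\bl}$.

The supposition holds if $|\nu_\bl|$ is maximal in $\Sigma$. Indeed, Lemma \ref{est} 3) then gives
$$\tau_\bl(C_x^*C_x)=\tau\big((Y_{\nu_\bl}C_x)^*Y_{\nu_\bl}C_x\big)+O(v^{-1})\qquad(x\in W').$$
The first term on the right belongs to $\Z[v^{\pm1}]$, and the left side lies between $0$ and $1+O(v^{-1})$.

Start from $\Sigma=\mathcal P$ and remove the triples in order of decreasing $|\nu_\bl|$. Since $I_\emptyset=0$, we find that the $\Gamma_\bl$ cover $W$. By (\ref{asorth}), the supposition now holds for every $\bl$. So we can descend to any lower set.
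\end{proof}

\section{The function $\mathbf a$}
Since $\tau_\bl$ is a trace, $\Gamma_\bl$ is stable under inversion. By Theorem \ref{ideals} and Lemma \ref{est}, for $x\in\Gamma_\bl$ we have
\begin{equation}\label{size}
\|\pi_{\bl',u}(C_x)\|=
\begin{cases}
O(v^{a_\bl})&(\bl'=\bl),\\
o(v^{a_{\bl'}})&(\bl'\prec\bl),\\
0&(\bl'\not\preceq\bl).
\end{cases}
\end{equation}

\begin{proposition}\label{afun}
We have $\mathbf a(z)=a_\bl$ for $z\in\Gamma_\bl$. The coefficient of $t_z$ in $t_xt_y$ is
\begin{equation}\label{gamma}
\lim v^{-a_\bl}\tau_\bl(C_xC_yC_{z^{-1}}),
\end{equation}
and it vanishes unless $x,y\in\Gamma_\bl$. The limit $\theta(t_z):=\lim v^{a_\bl}\tau_\bl(C_z)$ exists and is an integer, which is zero for all but finitely many $z$. The resulting linear form on $J_\bl$ satisfies $\theta(t_xt_y)=\delta_{xy,1}$.
\end{proposition}

\begin{proof}
Put $a=a_\bl$ and $\tau^+:=\sum_{\bl'\succeq\bl}\tau_{\bl'}$. The elements $C_{z'}$ with label $\bl'\succeq\bl$ are asymptotically orthonormal for $\tau^+$, and the others are null. By (\ref{mono}) and (\ref{size}), we have $\tau^+((C_xC_y)^*C_xC_y)=O(v^{2a})$. Hence $\deg h_{x,y,z}\le a$, and the coefficient of $v^a$ in $h_{x,y,z}$ is $\lim v^{-a}\tau^+(C_xC_yC_z^*)$. By (\ref{asorth}) and (\ref{size}), this equals (\ref{gamma}) and vanishes unless $x,y\in\Gamma_\bl$. Denote it by $\gamma(x,y,z^{-1})$. It is invariant under cyclic permutations.

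Next, $|\tau_{\bl'}(C_z)|^2\le\tau_{\bl'}(1)\tau_{\bl'}(C_z^*C_z)$, and $\tau_{\bl'}(1)=O(v^{-2a_{\bl'}})$. Only $\bl'\preceq\bl$ contribute to $\tau(C_z)$. So (\ref{mono}) gives
$$\tau(C_z)=\tau_\bl(C_z)+o(v^{-a})=O(v^{-a}).$$
Thus $\theta(t_z)$ is the coefficient of $v^{-a}$ in $\tau(C_z)\in\Z[v^{-1}]$. Bessel's inequality gives $\sum_z\theta(t_z)^2\le\lim v^{2a}\tau_\bl(1)<\infty$.

Now let $v\to\infty$ in $\tau(C_xC_y)=\sum_zh_{x,y,z}\tau(C_z)$, for $x,y\in\Gamma_\bl$. We get
$$\delta_{xy,1}=\sum_{z\in\Gamma_\bl}\gamma(x,y,z^{-1})\,\theta(t_z).$$
In particular, each $x\in\Gamma_\bl$ admits $z$ with $\gamma(z^{-1},x,x^{-1})=\gamma(x,x^{-1},z^{-1})\ne0$. So $h_{z^{-1},x,x}$ has degree $a$, and $\mathbf a(x)=a$. All assertions follow.
\end{proof}

\section{The asymptotic ring}
Fix $\bl$, and drop it from $a_\bl$, $N_\bl$ and $F_\bl$. We put $t_x^*:=t_{x^{-1}}$. By Proposition \ref{afun}, $J_\bl$ is a direct factor of $J$, and its basis is orthonormal for the form $\theta(st^*)$.

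Choose an orthonormal basis of $\delta$ for each $v$. By (\ref{ind}) and (\ref{size}), there is a sequence $v\to\infty$ along which all the limits
$$\Pi(t_x):=\lim v^{-a}\pi_{\bl,u}(C_x)\in\Mat_N(\C[u_i^{\pm1}])\qquad(x\in\Gamma_\bl)$$
exist. By (\ref{size}) and Proposition \ref{afun}, $\Pi$ respects products and $*$. By Lemma \ref{est} 1), we have
\begin{equation}\label{theta}
\theta(t)=\int_U\tr\Pi(t)\,d\omega .
\end{equation}
Hence $\Pi$ is injective and $J_\bl$ is associative. By Proposition \ref{key} 2), the values of $\Pi(J_\bl)$ at any $u\in U$ span $\Mat_N(\C)$. The element $1_\bl:=\sum_z\theta(t_z)t_z$ satisfies $\theta(1_\bl t)=\theta(t)$ for all $t$. So it is the unit of $J_\bl$, and $\Pi(1_\bl)$ is the identity matrix.

We identify $A\otimes J_\bl$ with $I_\Sigma/I_{\Sigma\setminus\bl}$, where $\Sigma=\{\bl'\preceq\bl\}$, by $t_x\mapsto C_x$. This defines a left action $h\cdot t$ of $H$.

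\begin{lemma}\label{comm}
\begin{enumerate}
\item We have $h\cdot(st)=(h\cdot s)t$ for $h\in H$ and $s,t\in J_\bl$.
\item The set $\Pi(J_\bl)$ is stable under a subring of $\Rep(F)$ which separates the points of $U/W_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the maps $\sigma_u$ of Proposition \ref{key} 3) linearly to $A\otimes J_\bl$. They are jointly injective by Lemma \ref{layer}, and $\sigma_u(h\cdot s)=\pi_{\bl,u}(h)\sigma_u(s)$. We also have $\sigma_u(t_x)\,b\,\sigma_u(t_y)=\sum_{z\in\Gamma_\bl}h_{x,y,z}\sigma_u(t_z)$. Let $b_0$ be the coefficient of $v^a$ in the expansion of $b$ at $\infty$. Then $\sigma_u(st)=\sigma_u(s)b_0\sigma_u(t)$, which gives 1).

Let $Z\in\Z[X]^{W_0}$. Write $Z(\mathbf t_\bl(u))=\sum_jf_j(u)v^j$ with $f_j\in\Rep(F)$, and $Z\cdot t=\sum_jv^jt^{(j)}$ with $t^{(j)}\in J_\bl$. Since $\sigma_u$ takes constant values on $J_\bl$, we get $\sigma_u(t^{(j)})=f_j(u)\sigma_u(t)$. Multiplying by $v^{-a}b$ gives a linear relation with constant coefficients among the $v^{-a}\pi_{\bl,u}(C_x)$. In the limit, it reads $\Pi(t^{(j)})=f_j\Pi(t)$. As $Z$ varies, the $f_j$ separate the $W_F$-orbits, because the central character does.
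\end{proof}

\begin{lemma}\label{integral}
Let $t\in J_\bl$. Then $\tr\Pi(t)\in\Rep(F)$, and each Fourier coefficient $g$ of $\Pi(t)\Delta$ satisfies $\|g\|^2\ge\rk g$.
\end{lemma}

\begin{proof}
For rational $v$, the weights of $\delta$ are rational. So every conjugate of $\delta$ under $\mathrm{Aut}(\C)$ is tempered with the same central character, and is isomorphic to $\delta$. Hence the character of $\delta$ maps $H_\Z$ (of rank $n_0$) to $\mathbb Q[v^{\pm1}]$. Its values are integral over $\Z[v^{\pm1}]$, because $H_\Z$ is finite over its center, which acts through $\Z[v^{\pm1}]$. So they lie in $\Z[v^{\pm1}]$.

A bounded element of $\Z[v^{\pm1}]$ tends to an integer. By (\ref{ind}), it follows that $\tr\Pi(t)$ has integer coefficients, and that $\tr(g^*g)^j\in\Z$ for all $j$. The function $\tr\Pi(t)$ is $W_F$-invariant by Theorem \ref{planch} 2). The eigenvalues of $g^*g$ form a Galois-stable multiset of algebraic integers, so the product of the nonzero ones is a positive integer. The inequality of arithmetic and geometric means concludes the proof.
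\end{proof}

\begin{proposition}\label{idem}
The ring $J_\bl$ contains elements $E_{11},\ldots,E_{NN}$ whose images under $\Pi$ are mutually orthogonal projections of rank one.
\end{proposition}

\begin{proof}
Let $\theta(t_z)\ne0$, and choose $t=\pm t_z$ with $\theta(t)\ge1$. Write $\Delta=\sum_\kappa\varepsilon_\kappa u^\kappa$ and $\Pi(t)\Delta=\sum_\kappa g_\kappa u^\kappa$. The Weyl denominator formula gives $\varepsilon_\kappa\in\{0,\pm1\}$. By (\ref{theta}) and Parseval's identity,
$$0\ge|W_F|\big(\theta(t^*t)-\theta(t)\big)=\sum_\kappa\big(\|g_\kappa\|^2-\varepsilon_\kappa\,\mathrm{Re}\tr g_\kappa\big).$$
Let $P_\kappa$ be the orthogonal projection onto the image of $g_\kappa$. Lemma \ref{integral} gives
$$|\tr g_\kappa|=|\tr P_\kappa g_\kappa|\le(\rk g_\kappa)^{1/2}\|g_\kappa\|\le\|g_\kappa\|^2 .$$
So every summand is non-negative, and hence zero. We conclude that $\theta(t)=1$ and $g_\kappa=\varepsilon_\kappa P_\kappa$ for all $\kappa$.

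In particular, the Newton polytope of each entry of $\Pi(t)\Delta$ lies in that of $\Delta$. So $\Pi(t)$ is constant, and it equals $P_\kappa$ whenever $\varepsilon_\kappa\ne0$. Its rank is $\theta(t)=1$. Thus the terms of $1_\bl=\sum_z\theta(t_z)t_z$ map to orthogonal projections of rank one whose sum is the identity. There are $N$ of them, and they are mutually orthogonal.
\end{proof}

\begin{lemma}\label{selfdual}
Let $S:U\to\Mat_N(\C)$ be continuous, and assume $\tr(S\,\Pi(t)^*)\in\Rep(F)$ for all $t\in J_\bl$. Then $S\in\Pi(J_\bl)$. In particular, $J_\bl$ is an $\Rep(F)$-algebra.
\end{lemma}

\begin{proof}
The numbers $\int\tr(S\,\Pi(t_x)^*)\,d\omega$ are integers. They are square-summable by Bessel's inequality, so almost all vanish. Subtracting an element of $\Pi(J_\bl)$, we may assume that all of them vanish; the hypothesis persists by Lemma \ref{integral}. By Lemma \ref{comm} 2) and the Stone--Weierstrass theorem, $\tr(S\,\Pi(t)^*)$ is then orthogonal to every continuous $W_F$-invariant function. So it is zero for all $t$, and $S=0$. The last assertion follows by taking $S=f\,\Pi(t)$ with $f\in\Rep(F)$.
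\end{proof}

\begin{proof}[Proof of Theorems \ref{fcell} and \ref{fring}]
We identify $J_\bl$ with its image under $\Pi$. Consider the $\Rep(F)$-module $J_{ij}:=E_{ii}J_\bl E_{jj}$, with the symmetric form $(s,t):=\tr(st^*)\in\Rep(F)$. At each $u\in U$, the values of $J_{ij}$ span a line. Hence $(t,t)s=(s,t)t$, and $J_{ij}$ is isomorphic to a nonzero ideal of $\Rep(F)$.

Let $\varphi:J_{ij}\to\Rep(F)$ be $\Rep(F)$-linear. The expression $S:=\varphi(t)(t,t)^{-1}t$ is independent of $t\ne0$. It defines a continuous function on $U$, since near any $u$ we may choose $t$ with $t(u)\ne0$. We have $(S,t)=\varphi(t)$ for all $t\in J_{ij}$, so $S\in J_{ij}$ by Lemma \ref{selfdual}. Thus the form identifies $J_{ij}$ with its dual.

A reflexive module of rank one over the factorial ring $\Rep(F)$ is free. For a generator $g$ of $J_{ij}$, the element $(g,g)$ is a unit which is non-negative on $U$. So $(g,g)=1$. Choose generators $E_{i1}\in J_{i1}$, and put $E_{ij}:=E_{i1}E_{j1}^*$. These are matrix units, and $E_{ij}$ generates $J_{ij}$ because $(E_{ij},E_{ij})=1$. Therefore
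$$J_\bl\cong\Mat_N(\Rep(F)),$$
and $*$ corresponds to transposition. By (\ref{theta}), the elements $\chi E_{ij}$ form an orthonormal $\Z$-basis. So do the $t_x$, and hence the two bases agree up to signs.

It remains to identify the cells. By Theorem \ref{ideals}, labels weakly decrease along the two-sided preorder. So a chain for this preorder between two elements of $\Gamma_\bl$ stays inside $\Gamma_\bl$, and no two-sided cell meets two of these sets. By Lemma \ref{comm} 1), each $h\in H$ acts on $A\otimes J_\bl$ as the left multiplication by $h\cdot1_\bl$. This preserves columns, so each left cell lies in one column. Conversely, $\chi'E_{i'j}$ occurs in the product $(\chi'\chi E_{i'i})(\chi E_{ij})$, since $\chi$ is self-dual. So each column is a left cell. By inversion, the rows are the right cells. It follows that $\Gamma_\bl$ is a single two-sided cell. It is finite exactly when $F$ is trivial, and its $\mathbf a$-value is given by Proposition \ref{afun}.
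\end{proof}

\section{Variation of the weight function}
In this section, $L$ ranges over the integral points of a fixed region $\mathcal U$.

\begin{proof}[Proof of Theorem \ref{fcellular} 1)]
By Lemma \ref{est} 2), we may replace each $C_x$ by $T_x$ in the definition of $\Gamma_\bl$ and in (\ref{gamma}). So it suffices to show that the limits of
\begin{equation}\label{two}
\tau_\bl(T_x^*T_x)\qquad\text{and}\qquad v^{-a_\bl}\tau_\bl(T_xT_yT_z)
\end{equation}
are independent of $L$. Indeed, the one-sided cells are determined by the based ring.

The exponent of $v$ in a factor of $\mathsf m_\bl$ is a linear form in $L$. By genericity, it is either identically zero or of constant sign on $\mathcal U$. In particular, $a_\bl$ is linear on $\mathcal U$. We expand $|\mathsf m_\bl|$ in powers of $v$ and use Theorem \ref{planch} 1). Each expression in (\ref{two}) becomes a convergent series $\sum_\vartheta c_\vartheta v^{\vartheta(L)}$, whose coefficients are independent of $L$. The linear forms $\vartheta$ lie in finitely many translates of a monoid generated by finitely many forms negative on $\mathcal U$.

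This series is bounded as $v\to\infty$ for every integral $L\in\mathcal U$, by (\ref{orth}) and Lemma \ref{est} 2). Suppose that $c_\vartheta\ne0$ and $\vartheta(L)\ge0$ for some $\vartheta\ne0$ and some $L$. Then there is a nearby rational ray on which the largest exponent is positive and attained only once. This contradicts boundedness. So the limit is always $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fcellular} 2)]
Choose $L^\circ\in\mathcal U$ with algebraically independent entries. It defines a total order on the monomials of $\mathbf A$, and hence a Kazhdan--Lusztig basis $\{C_w\}$ of the Hecke algebra $H_{\mathbf A}$ (\cite{L4}). Given finitely many $w$, there is an open cone around $L^\circ$ such that, for integral $L$ in this cone, the substitution $v_i\mapsto v^{L_i}$ takes these $C_w$ to the Kazhdan--Lusztig elements for $L$.

Number $\mathcal P$ as $\bl_1,\bl_2,\ldots$ so that $|\nu_{\bl_j}|$ weakly increases at $L^\circ$. Two of these norms agree at $L^\circ$ only if they agree identically. So the numbering has the same property for nearby $L$, and it refines $\preceq$ by (\ref{mono}). Let $I_j$ be the $\mathbf A$-span of the $C_w$ with $w\in\Gamma_{\bl_1}\cup\cdots\cup\Gamma_{\bl_j}$.

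We claim that $I_j$ is an ideal, and that Lemma \ref{comm} 1) holds on $I_j/I_{j-1}\cong\mathbf A\otimes J_{\bl_j}$. Each instance of these claims is the vanishing of an element of $\mathbf A$ built from finitely many $C_w$. By Theorem \ref{ideals}, Lemma \ref{comm} and part 1), this element specializes to zero for all integral $L$ in an open cone. Hence it is zero.

Put $\bl=\bl_j$. By Theorem \ref{fring}, we obtain
$$I_j/I_{j-1}\cong\Mat_{N_\bl}(\mathbf A\otimes\Rep(F_\bl)).$$
Here $h\in H_{\mathbf A}$ acts on the left as the multiplication by the matrix $\phi(h):=h\cdot1_\bl$. The $\mathbf A$-linear anti-involution $*:T_w\mapsto T_{w^{-1}}$ preserves $I_j$ and induces transposition. So $h$ acts on the right as the multiplication by ${}^t\phi(h^*)$. These are the conditions for $I_j/I_{j-1}$ to be an affine cell ideal of $H_{\mathbf A}/I_{j-1}$.

Finally, let $b_\bl$ be the square of the identity matrix for the product that $I_j/I_{j-1}$ inherits from $H_{\mathbf A}$. It is fixed by $*$, hence symmetric. Comparing the left and right actions shows that this product is $(P,Q)\mapsto Pb_\bl Q$.
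\end{proof}

\end{document}
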